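\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title[Bi-cliques in chordal graphs]{A short proof of the strong Erd{\H o}s--Hajnal property for chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Holmsen, Kim and Kim proved that for every chordal graph $G$ on $n$ vertices, $G$ or its complement contains $K_{m,m}$ with $m=\floor{2n/9}$. We give a short proof, based on the observation that in a counterexample every suitable separator leaves exactly three large components. The proof yields $m=\ceil{2(n-1)/9}$, which is best possible for every $n$.

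We also give short proofs of their bounds for interval graphs and cographs, and of their colorful bounds. For subtrees of a tree with $k$ leaves, the colorful constant improves from $\frac{\ln k}{20k}$ to $\frac{\ln k}{8k}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Background.}
Erd{\H o}s and Hajnal \cite{EH} conjectured that forbidding any one induced subgraph forces a clique or an independent set of polynomial size. One way to obtain such a conclusion for a hereditary class is to find complete bipartite subgraphs, or \emph{bi-cliques}, of linear size \cite{APPRS}. Write $s(G)$ for the largest integer $s\geq 0$ such that $K_{s,s}$ is a subgraph of $G$ or of its complement $\overline G$. A class has the \emph{strong Erd{\H o}s--Hajnal property} (SEH-property) with constant $\varepsilon>0$ if $s(G)\geq\floor{\varepsilon|V(G)|}$ for all its members. Semi-algebraic graphs of bounded complexity \cite{APPRS} and intersection graphs of planar convex sets \cite{FPT} are examples.

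Cho, Holmsen, Kim and Kim \cite{CHKK} found the best constant for three classes. It is $1/4$ for \emph{interval graphs} (intersection graphs of compact real intervals), $1/4$ for \emph{cographs} (graphs with no induced four-vertex path), and $2/9$ for \emph{chordal graphs} (graphs whose induced cycles are all triangles). The chordal case is the difficult one, and the main purpose of this note is to simplify it.

\subsubsection*{Our results.}
We prove their theorem in a slightly sharper form.

\begin{theorem}\label{thm:seh}
Let $G$ be a graph on $n\geq 1$ vertices and let $s=s(G)$.
\begin{enumerate}
\item If $G$ is an interval graph, then $n\leq 4s+1$.
\item If $G$ is a cograph, then $n\leq 4s+1$.
\item If $G$ is chordal, then $n\leq \frac92 s+1$.
\end{enumerate}
\end{theorem}

An integer $s\geq\varepsilon(n-1)$ with $\varepsilon<1$ is at least $\floor{\varepsilon n}$, so this gives the SEH-property with constants $1/4$, $1/4$ and $2/9$.

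For chordal graphs we use the same picture as \cite{CHKK}: a central vertex in a subtree representation, and three further vertices that each cut off about $n/9$ subtrees. The two kinds of bi-cliques in our final count are versions of Observations~1 and~2 of that paper. The new ingredient is Lemma~\ref{lem:three}, a statement about arbitrary graphs. One application of it produces the three branches, and a second shows that few subtrees reach far into any of them. A one-line count then ends the proof. As a result we do not need to normalize the representation, treat interval graphs first, orient the tree to locate a vertex of degree three, or follow the chain of estimates that leads to the balancing of five subfamilies in \cite{CHKK}.

\medskip

The second theorem of \cite{CHKK} concerns bi-cliques that respect a given partition. A class has the \emph{colorful Erd{\H o}s--Hajnal property} (CEH-property) with constant $\varepsilon_c>0$ if, whenever the $n$ vertices of a member $G$ are split as evenly as possible into two parts, $G$ or $\overline G$ has a bi-clique with one side in each part and $\floor{\varepsilon_c n/2}$ vertices on each side. For $k\geq 2$, let $\mathcal T_k$ consist of the intersection graphs of subtrees of trees with at most $k$ leaves.

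\begin{theorem}\label{thm:ceh}
The CEH-property holds
\begin{enumerate}
\item for interval graphs, with $\varepsilon_c=1/3$;
\item for cographs, with $\varepsilon_c=1/4$;
\item for $\mathcal T_k$, with $\varepsilon_c=\frac{\ln k}{8k}$.
\end{enumerate}
\end{theorem}

This is proved in \cite{CHKK} with $\frac{\ln k}{20k}$ in part (3). We keep the repeated halving at medians used there, but replace the induction on $k$ by a single choice of root. In both theorems, our arguments for interval graphs and cographs are streamlined versions of those in \cite{CHKK}.

\subsubsection*{Basic terminology and notations.}
Graphs are finite and simple. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none are. In either case they form a \emph{pure pair}. We will use constantly that
\begin{equation}\label{eq:pure}
\text{if $(A,B)$ is a pure pair and $|A|>s(G)$, then $|B|\leq s(G)$.}
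\end{equation}

Two classical results are assumed. The first is that the chordal graphs are exactly the intersection graphs of finite families $F$ of nonempty subtrees of a tree $T$ \cite{Gavril}. Repeated members are allowed, and we identify $F$ with the vertex set of the graph. For $v\in V(T)$, we write $F_v$ for the family of members containing $v$.

The second is that a cograph on at least two vertices is disconnected or has a disconnected complement \cite{Seinsche}. A \emph{module} is a nonempty vertex set $W$ such that each vertex outside $W$ is complete or anticomplete to $W$. Applying the result to the graph induced on $W$ shows that, in a cograph, every module with at least two vertices is the union of two smaller modules.

\subsubsection*{Outline of paper.}
Section~\ref{sec:examples} contains two constructions and Section~\ref{sec:lemmas} contains two lemmas. Theorems~\ref{thm:seh} and~\ref{thm:ceh} are proved in Sections~\ref{sec:seh} and~\ref{sec:ceh}, and Section~\ref{sec:concl} poses a question. For the constant $2/9$, only Section~\ref{sec:lemmas} and the last proof of Section~\ref{sec:seh} are needed.

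\section{Optimality of the bounds in Theorems~\ref{thm:seh} and~\ref{thm:ceh}}\label{sec:examples}

Examples showing that $1/4$, $2/9$ and $1/3$ are the right constants appear in \cite[Section~2]{CHKK}. The first example below refines their chordal construction. The second is an explicit substitute for their random construction for $\mathcal T_k$.

\begin{example*}
For each $s\geq0$ there is a chordal graph $G$ on $\floor{9s/2}+1$ vertices with $s(G)\leq s$. By Theorem~\ref{thm:seh}, and by passing to induced subgraphs, it follows that the minimum of $s(G)$ over $n$-vertex chordal graphs is exactly $\ceil{2(n-1)/9}$.

For $s=0$ take one vertex. For $s=1$ take a triangle with pendant edges at two of its vertices; this graph is self-complementary and has no $4$-cycle. For $s\geq2$ put $a=\ceil{s/2}$ and $b=\floor{s/2}$, and let $T$ consist of three paths $vx_iy_i$ glued at $v$. Take the following $4s+b+1$ subtrees:
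\begin{itemize}
\item for $i=1,2,3$, a family $A_i$ of $a$ copies of the edge $x_iy_i$ and $b$ copies of the vertex $y_i$;
\item $a$ copies of $P_{12}$ and $b$ copies each of $P_{13}$ and $P_{23}$, where the \emph{long path} $P_{ij}$ joins $y_i$ to $y_j$;
\item the star $S$ on $\{v,x_1,x_2,x_3\}$.
\end{itemize}
Suppose that $(Y,Z)$ is a pure pair with $|Y|=|Z|=s+1$.

Assume first that it is anticomplete. A long path misses only $s$ members, so none is used. If $S$ is on one side, then the other side contains copies of all three $y_i$, and no member besides $S$ misses all three. So $S$ is not used either. Each side must now meet two of the three cliques $A_i$, which is impossible.

Assume next that it is complete. There is no induced $4$-cycle, so one side, say $Y$, is a clique. A member of $A_i$ meets at most $2s+1$ members, itself included, and hence is not in $Y$. As $a+1\leq s$, the family $Y$ contains two different long paths $P_{ij}$ and $P_{ik}$. These have at most $s$ copies in total, so $Y$ also contains $S$ or $P_{jk}$. Thus $Y\cup Z$ can only use long paths, $S$, and copies of $x_iy_i$. There are just $2s+1$ of these, a contradiction.
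\end{example*}

\begin{example*}
In the star $K_{1,k}$, let $F_1$ consist of the $k$ leaves and $F_2$ of the $2^k$ subtrees containing the center. A pure pair across $F_1,F_2$ that uses $m$ different leaves contains at most a fraction $m/k$ of $F_1$ and at most a fraction $2^{-m}$ of $F_2$. One of these fractions is at most $\frac{\log_2k}{k}$. This stays true if we duplicate the members of each family uniformly, making the two families equal in size and arbitrarily large. Hence $\mathcal T_k$ admits no constant $\varepsilon_c>\frac{\log_2 k}{k}$.
\end{example*}

\section{Auxiliary results}\label{sec:lemmas}

The first lemma is the standard way of finding a separator in a tree; compare the separator theorem for chordal graphs in \cite{GRE}.

\begin{lemma}\label{lem:cut}
Let $T$ be a rooted tree, let $t\geq0$, and let $A$ be a family of more than $t$ subtrees of $T$. There are $w\in V(T)$ and $B\subseteq A$ with $|B|>t$ such that
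\begin{enumerate}[(a)]
\item each component of $T-w$ contains at most $t$ members of $A$ or is disjoint from all members of $B$;
\item each subtree that contains the root and meets a member of $B$ contains $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_w$ be the subtree formed by $w$ and its descendants. Choose $w$ farthest from the root such that $T_w$ contains more than $t$ members of $A$, and let $B$ consist of these members. A component of $T-w$ is either $T_u$ for a child $u$ of $w$, or $T-T_w$. This gives (a). Every path from the root to $T_w$ contains $w$, which gives (b).
\end{proof}

Given a graph $G$, call a set of vertices \emph{large} if it has more than $s(G)/2$ elements. We identify components with their vertex sets.

\begin{lemma}\label{lem:three}
Let $G$ be any graph and let $s=s(G)$. Let $H$ be an induced subgraph on more than $5s/2$ vertices in which every component has at most $s$ vertices. Then $H$ has exactly three large components.
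\end{lemma}

\begin{proof}
Four large components, taken two against two, would violate \eqref{eq:pure}.

To find three, list the components with the largest first and the second largest last. Let $C$ be the component at which the running total of vertices first exceeds $s$. There are at most $s$ vertices before $C$, and by \eqref{eq:pure} at most $s$ after $C$. So $C$ is large. It is neither first nor last, since otherwise $H$ would have at most $2s$ vertices. Hence the first component, the last component and $C$ are distinct and large.
\end{proof}

\section{The strong Erd{\H o}s--Hajnal property}\label{sec:seh}

We now prove Theorem~\ref{thm:seh}. The three cases are independent of each other.

\begin{proof}[Proof of Theorem~\ref{thm:seh} for interval graphs]
Let $x$ be the $(s+1)$-st smallest right endpoint, counted with multiplicity. At most $s$ intervals lie strictly to the left of $x$, and by \eqref{eq:pure} at most $s$ lie strictly to its right. The others form a clique, so there are at most $2s+1$ of them.
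\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seh} for cographs]
Let $W$ be a minimal module with more than $s$ vertices. It is a single vertex or a union of two smaller modules, so $|W|\leq\max\{1,2s\}$. By \eqref{eq:pure}, at most $s$ of the other vertices are complete to $W$ and at most $s$ are anticomplete to $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seh} for chordal graphs]
Represent $G$ by a family $F$ of subtrees of a tree $T$, and suppose that $n>\frac92s+1$.

Apply Lemma~\ref{lem:cut} to $F$ with $t=s$ and any root, and call the resulting vertex $v$. By (a) and \eqref{eq:pure}, each component of $T-v$ contains at most $s$ members of $F$. So each component of $G-F_v$ has at most $s$ vertices. The clique $F_v$ has at most $2s+1$ members, so $G-F_v$ has more than $5s/2$ vertices. By Lemma~\ref{lem:three} it has exactly three large components $A_1,A_2,A_3$.

Now root $T$ at $v$ and apply Lemma~\ref{lem:cut} to each $A_i$ with $t=s/2$. We obtain a vertex $w_i$ and a large family $B_i\subseteq A_i$. Put $Y_i=F_v\cap F_{w_i}$.

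\begin{claim}\label{claim:Y}
$|Y_i|\leq s$ for $i=1,2,3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:Y}]
Let $X=F_v\cup F_{w_i}$. Every component of $G-X$ lies in a component of $G-F_v$. In particular the large ones lie in $A_1$, $A_2$ or $A_3$, and at most one lies in each, as $|A_j|\leq s$. None lies in $A_i$: since $|A_i-B_i|<s/2$, property (a) shows that each component of $T-w_i$ contains at most $s/2$ members of $A_i$.

So $G-X$ has at most two large components. Lemma~\ref{lem:three} gives $n-|X|\leq 5s/2$, and therefore $|X|\geq 2s+2$. Every member of $Y_i$ meets every member of $X$. If $|Y_i|>s$, then $s+1$ members of $Y_i$ and $s+1$ other members of $X$ violate \eqref{eq:pure}.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

For $\{i,j,k\}=\{1,2,3\}$, let $Z_i$ consist of the members of $F$ that are disjoint from all members of $B_j\cup B_k$. As $|B_j\cup B_k|>s$, we have $|Z_i|\leq s$ by \eqref{eq:pure}.

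A member of $F$ outside $Z_1\cup Z_2\cup Z_3$ meets members of at least two of $B_1,B_2,B_3$. These families lie in different components of $G-F_v$, so it contains $v$. By (b) it then belongs to at least two of $Y_1,Y_2,Y_3$. Hence
\[
n\;\leq\;\sum_{i=1}^3|Z_i|+\frac12\sum_{i=1}^3|Y_i|\;\leq\;3s+\frac32s\;=\;\frac92s,
\]
a contradiction.
\end{proof}

\section{The colorful Erd{\H o}s--Hajnal property}\label{sec:ceh}

Let $F_1,F_2$ be any partition of $V(G)$ into nonempty parts. In each case of Theorem~\ref{thm:ceh} we find a pure pair $(H_1,H_2)$ with $H_i\subseteq F_i$ and $|H_i|\geq\varepsilon_c|F_i|$. For an even split this gives $|H_i|\geq\varepsilon_c(n-1)/2$, and so $|H_i|\geq\floor{\varepsilon_cn/2}$, as required.

\begin{proof}[Proof of Theorem~\ref{thm:ceh} for interval graphs]
Let $q_i=\ceil{|F_i|/3}$. Let $a_i$ be the $q_i$-th smallest right endpoint in $F_i$, and let $b_i$ be the $q_i$-th largest left endpoint in $F_i$. If $a_1<b_2$, take the members of $F_1$ inside $(-\infty,a_1]$ and the members of $F_2$ inside $[b_2,\infty)$. The case $a_2<b_1$ is symmetric.

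Otherwise let $H_i$ consist of the intervals $[l_i,r_i]\in F_i$ with $r_i\geq a_i$ and $l_i\leq b_i$. Each condition excludes less than a third of $F_i$. Moreover $l_1\leq b_1\leq a_2\leq r_2$ and $l_2\leq b_2\leq a_1\leq r_1$, so $H_1$ is complete to $H_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ceh} for cographs]
Let $W$ be minimal among the modules that contain at least a quarter of $F_1$ or at least a quarter of $F_2$. By symmetry assume the former, and put $H_1=W\cap F_1$. The set $W$ is a single vertex of $F_1$ or a union of two smaller modules, so it contains less than half of $F_2$. Each vertex of $F_2-W$ is complete or anticomplete to $W$. Let $H_2$ consist of those of the more common kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ceh} for $\mathcal T_k$]
Represent $G$ in a tree $T$ with at most $k$ leaves. Lemma~\ref{lem:cut}, applied to $F_2$ with $t=|F_2|/2$, gives a vertex $v$ such that each component of $T-v$ contains at most half of $F_2$.

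\medskip

\noindent\emph{Case 1.} For both $i$, at most a quarter of the members of $F_i$ contain $v$.

Take a minimal collection of components of $T-v$ that together contain at least a quarter of $F_2$. It is a single component or a union of two smaller collections, so it contains at most half of $F_2$. The remaining components therefore also contain at least a quarter of $F_2$. One of the two collections contains at least $\frac38|F_1|$ members of $F_1$, and these are anticomplete to the members of $F_2$ in the other collection. As $\frac{\ln k}{8k}<\frac14$, we are done.

\medskip

\noindent\emph{Case 2.} For some $i$, more than a quarter of the members of $F_i$ contain $v$.

We use no other property of $v$ here, so we may assume $i=1$. Start with $H_1=F_1\cap F_v$. The \emph{top} of a subtree $S$ is its vertex closest to $v$. A member of $H_1$ meets $S$ if and only if it contains the top of $S$.

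Cover $T$ by $k$ paths starting at $v$, and assign each member of $F_2$ to one path containing its top. Let $m=\ceil{\frac12\ln k}\leq k$. The $m$ most popular paths receive at least $\frac mk|F_2|$ members in total. Treat these paths in turn, skipping any that received no member. Let $x$ be a median of the tops of the members assigned to the current path.
\begin{itemize}
\item If at least half of the members of $H_1$ contain $x$, discard the others from $H_1$. Mark the assigned members whose top is at or before $x$. They are complete to $H_1$.
\item Otherwise discard from $H_1$ the members containing $x$. Mark the assigned members whose top is at or beyond $x$. They are anticomplete to $H_1$.
\end{itemize}
At the end, at least $\frac m{2k}|F_2|$ members are marked, and each is complete or anticomplete to $H_1$. Let $H_2$ consist of those of the more common kind. Since $2^m\leq2\sqrt k\leq 2k/\ln k$, we get
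\[
|H_1|\geq\frac{|F_1|}{4\cdot2^m}\geq\frac{\ln k}{8k}|F_1|
\qquad\text{and}\qquad
|H_2|\geq\frac m{4k}|F_2|\geq\frac{\ln k}{8k}|F_2|.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:seh} and the first example settle the uncolored problem for chordal graphs exactly. In the colorful problem a constant factor remains. If $\varepsilon_k$ denotes the best CEH-constant of $\mathcal T_k$, then Theorem~\ref{thm:ceh} and the second example give
\[
\frac18\;\leq\;\frac{k\,\varepsilon_k}{\ln k}\;\leq\;\frac1{\ln 2}.
\]
We chose the parameter $m$ in the last proof for convenience, and a larger value improves the lower bound when $k$ is large.

\begin{quest*}
Does $k\varepsilon_k/\ln k$ converge as $k\to\infty$, and if so, to what limit?
\end{quest*}

\end{document}
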